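\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Billiard gas channels: the relation between anomalous conduction
and anomalous diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-interacting particles in a periodic or stationary random
channel. Suppose that the mean square displacement in the infinite
channel grows like~$t^\alpha$, and that the conductivity of a piece of
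length~$L$ between two reservoirs scales like~$L^\beta$. Two incompatible
relations were proposed in 2003: $\beta=2-2/\alpha$ by Li and Wang, and
$\beta=\alpha-1$ by Denisov, Klafter and Urbakh. Assuming only
stationarity and bounded speed, we prove (i) that $\beta=2-q_*$,
where~$q_*$ is the order of the absolute moment of the displacement whose
growth exponent is one, and (ii) that the two proposed values are the
optimal bounds for~$\beta$ in terms of~$\alpha$, every value between them
being attained. Normal diffusion allows the conductivity to grow
like~$\log^2L$, but not faster. For periodic rational polygonal channels
we prove the Li--Wang relation in almost every direction. In particular,
in almost every direction the periodic Ehrenfest wind-tree model has
conductivity~$L^{1/2+o(1)}$.
\\[.3cm]\textbf{Keywords:} Fourier's law, Fick's law, transmission
probability, strong anomalous diffusion, polygonal billiard, wind-tree
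model
\\[.3cm]\textbf{AMS 2020 subject classifications:} 82C70. Secondary:
37C83, 60G17, 60K50
\end{abstract}

\section{Introduction}
\label{s_intro}

Transport in a medium can be observed in two ways. One may follow a tagged
particle in equilibrium and record its mean square displacement, or one
may attach a finite sample to two reservoirs and record the stationary
current. In a normal conductor the mean square displacement is linear in
time, and the conductivity has a finite positive limit as the sample gets
longer. In many quasi one-dimensional systems both statements fail: the
mean square displacement grows like~$t^\alpha$ with $\alpha\neq1$, and the
conductivity of a sample of length~$L$ scales like~$L^\beta$ with
$\beta\neq0$. One then wants to know what the first experiment says about
the second.

The standard testing ground for this question is the \emph{billiard gas
channel}, in which independent particles move among fixed scatterers.
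Simulations show normal conduction for circular scatterers~\cite{AACG},
and a range of geometry-dependent exponents for polygonal
ones~\cite{ARV,LCW,LWH}. On the basis of a scaling argument for the mean
first passage time, Li and Wang~\cite{LW} proposed the general law
\begin{equation}
\label{LW}
 \beta=2-\frac{2}{\alpha}.
\end{equation}
In the same year Denisov, Klafter and Urbakh~\cite{DKU} modelled the
trajectories by L\'evy walks and obtained, for $1\le\alpha\le2$,
\begin{equation}
\label{DKU}
 \beta=\alpha-1.
\end{equation}
Both papers quote billiard simulations in their support. The derivation
of~\eqref{LW} was criticized in~\cite{MS}, and the use of L\'evy walks for
billiard channels was criticized in~\cite{LWWZ}; see~\cite{Dhar,LXXZL} for
reviews. The matter is hard to decide numerically, since for
$1\le\alpha\le2$ the two predictions differ by less than~$0.18$.

The exact results that we know of concern particular dynamics, or assume a
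scaling limit. The stationary current of the L\'evy walk was computed
in~\cite{DSD}. For particles that converge to Brownian motion, Fick's law
was studied by Lebowitz and Spohn~\cite{LS}, and the stationary density in
finite horizon Lorentz tubes by Dolgopyat and N\'andori~\cite{DN}. Comets,
Popov, Sch\"utz and Vachkovskaia~\cite{CPSV} proved that the conductivity
of a random tube with the cosine reflection law converges to the
self-diffusion coefficient. Their proof uses an invariance principle and
the reversible Markov structure of the collisions, neither of which is
available in a general channel.

In this paper we determine the general relation. The exponent~$\beta$ is
not a function of~$\alpha$, but it is determined by the moments of the
displacement~$X_t$: if~$q_*$ is the order for which $\E|X_t|^{q_*}$ has
growth exponent one, then
\begin{equation}
\label{law}
 \beta=2-q_*.
\end{equation}
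No mixing, ergodicity, Markov property or scaling limit is assumed. It
follows that~$\beta$ always lies between the values~\eqref{LW}
and~\eqref{DKU}, and we characterize both cases of equality. Every
intermediate value occurs for some reflection law in a flat strip. Thus,
the discrepancy between~\eqref{LW} and~\eqref{DKU} reflects strong
anomalous diffusion in the sense of~\cite{CMMV}, that is, the nonlinear
dependence of the moment exponents on the order.

We then turn to deterministic polygonal channels with rational angles, and
prove that~\eqref{LW} holds for almost every direction of injection. For
the periodic wind-tree model, whose diffusion rate~$2/3$ was found by
Delecroix, Hubert and Leli\`evre~\cite{DHL}, this gives the transmission
probability $L^{-1/2+o(1)}$. For isotropic injection we obtain
$\beta\geq1/2$, so Fourier's law fails in that case too, although we do not
compute~$q_*$ there. All our results concern independent particles, and
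make no claim about interacting lattices.

As in~\cite{LS,CPSV}, we read the stationary current off the equilibrium
gas, where it is the rate at which trajectories cross the sample. The
number of crossings, integrated over the position of the sample, is the
truncated variation of the trajectory~\cite{Loch}. We bound it by dyadic
chaining, a method applied to truncated variation by Bednorz and
\L ochowski~\cite{BL}. When chaining is done with truncated first moments,
the resulting upper bound matches an elementary lower bound up to
logarithms, whatever the dynamics.

Section~\ref{s_main} contains the definitions and the results. The two
crossing estimates are obtained in Section~\ref{s_prelim}, and a
recurrence property of polygonal channels in Section~\ref{s_rec}. The
theorems are proved in Section~\ref{s_proofs}.

\section{Notations and main results}
\label{s_main}

We denote by $c,C$ positive constants which do not depend on time or on
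the length of the sample, and may change from line to line. We write
$f\asymp g$ if $cg\le f\le Cg$ for all large values of the argument, and
$x_+=\max(x,0)$.

\subsection{Definitions of the channel and of its conductivity}
\label{s_def}

Only the motion along the axis matters for us.

\begin{df}
\label{d_channel}
A \emph{channel} is a real-valued process $(X_t,t\in\R)$ with stationary
increments, such that $X_0=0$ and $|X_t-X_s|\le|t-s|$ for all $s,t$.
\end{df}

The basic example is the horizontal displacement of a unit speed billiard
particle in a periodic tube, started from the normalized Liouville measure
in one period, or from its normalized restriction to an invariant set.
The reflections may be specular, or follow any deterministic or random
rule which preserves the cosine law. Stationary random tubes are included
as well, and then~$\E$ contains the average over the tube.

The equilibrium gas of unit density is the Poisson process of trajectories
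$y+X$ with intensity $dy\otimes\PP$. It is stationary in space and time. A
\emph{crossing} of $[y,y']$ by a trajectory is a time interval at whose
two ends the trajectory takes the values~$y$ and~$y'$, in either order,
and inside which it stays in $(y,y')$. We define the \emph{conductance}
$G(L)$ as half of the mean number of crossings of $[0,L]$ that begin per
unit time in the equilibrium gas. The \emph{conductivity} is
\[
 \kappa(L)=L\,G(L).
\]

This is the quantity measured between reservoirs. Indeed, keep only those
pieces of trajectories in $[0,L]$ which entered through the left end. They
form the stationary gas with injection on the left and absorption at both
ends, cf.~\cite{LS,CPSV}. Its current is the rate of left-to-right
crossings, that is, the injection rate times the transmission probability.
When the dynamics is invariant under time reversal, the two directions
have the same rate, and the current equals~$G(L)$. Moreover, the path of a
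billiard particle does not depend on its speed. So, if two heat baths at
temperatures~$T_\pm$ emit Maxwellian particles at the same rate, the heat
current is a constant multiple of $(T_+-T_-)G(L)$.

Let $N_t(y,y')$ be the number of crossings of $[y,y']$ by~$X$ that are
contained in $[0,t]$. By stationarity, the pairs (starting time, duration)
of the crossings of $[0,L]$ in the gas have intensity
$ds\otimes\sigma(d\tau)$, where~$\sigma$ has total mass~$2G(L)$. The mean
number of these crossings contained in $[0,t]$ equals both
$\int(t-\tau)_+\,\sigma(d\tau)$ and $\E\int N_t(y,y+L)\,dy$. Therefore
\begin{equation}
\label{def_G}
 \frac1{2t}\,\E\int_\R N_t(y,y+L)\,dy\ \nearrow\ G(L)
 \qquad\text{as }t\to\infty .
\end{equation}

\begin{rem}
For a tube of period~$1$, $G(L)$ is an average over the position of the
cut. This does not affect the exponents: a crossing of an interval
contains a crossing of each of its subintervals, so the conductance of any
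particular piece of length~$L$ lies between $G(L+1)$ and $G(L-1)$. For a
random tube, $G(L)$ is the conductance averaged over the tube.
\end{rem}

Finally, define the exponents
\[
 \gamma(q)=\limsup_{t\to\infty}\frac{\log(1+\E|X_t|^q)}{\log t},\qquad
 \alpha=\gamma(2),\qquad
 \beta=\limsup_{L\to\infty}\frac{\log\kappa(L)}{\log L},
\]
where $q>0$, and put $\gamma(0)=0$. H\"older's inequality and the bound
$|X_t|\le t$ show that~$\gamma$ is convex, nondecreasing and
$1$-Lipschitz. Let
\[
 q_*=\sup\{q:\gamma(q)\le1\}\in[1,\infty].
\]
By convexity, $\gamma(q)<1$ for $q<q_*$. If $q_*<\infty$, then it is the
unique solution of $\gamma(q)=1$.

\subsection{Conductivity and the law of the displacement}
\label{s_general}

Put
\[
 \Phi(t,L)=\frac1t\,\E(|X_t|-L)_+,\qquad \Psi(L)=\sup_{t>0}\Phi(t,L).
\]
Thus $t\Phi(t,L)$ is the mean number of particles of the equilibrium gas
which are on one side of $[0,L]$ at time~$0$ and on the other side at
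time~$t$. Although~$G$ depends on whole trajectories, these one-time
quantities determine it up to logarithms; one should think of~$n$ below as
a large multiple of~$\log L$.

\begin{theo}
\label{t_finite}
For every channel, every $L\geq16$ and every integer $n\geq1$,
\begin{equation}
\label{eq_finite}
 \frac12\Psi(L)\le G(L)\le(n+1)\Psi\Big(\frac L{16n}\Big)+2^{-n}L .
\end{equation}
\end{theo}

From this we obtain the law~\eqref{law}.

\begin{theo}
\label{t_law}
For every channel, $\beta=2-q_*$. If $q_*<\infty$ and the upper limit
defining $\gamma(q)$ is a limit for all~$q$ in some interval $(q_*,q')$,
then $\kappa(L)=L^{2-q_*+o(1)}$ as $L\to\infty$.
\end{theo}

\begin{cor}
\label{c_bounds}
For every channel,
\begin{align}
 \alpha-1&\le\beta\le2-\frac2\alpha&&\text{if }1\le\alpha\le2,
 \label{super}\\
 2-\frac2\alpha&\le\beta\le\alpha-1&&\text{if }0<\alpha\le1.
 \label{sub}
\end{align}
Also, $\beta=0$ if and only if $\alpha=1$. If $\alpha\notin\{0,1\}$,
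then~\eqref{LW} holds if and only if~$\gamma$ is linear on
$[0,\max(2,q_*)]$, and~\eqref{DKU} holds if and only if~$\gamma$ has slope
one between~$q_*$ and~$2$.
\end{cor}

In physical terms, \eqref{LW} is valid when one length scale governs all
the moments up to the order $\max(2,q_*)$. Relation~\eqref{DKU} is valid
when the moments between~$q_*$ and~$2$ are dominated by ballistic flights.
As an illustration, the pair $(\alpha,\beta)=(1.178,0.22)$ reported
in~\cite{LW} for a channel with rational triangles was attributed there to
finite-size effects. It lies strictly inside the range
$0.178\le\beta\le0.303$ allowed by~\eqref{super}, so it may be asymptotic.
The pair $(0.86,-0.48)$ from the same paper violates~\eqref{sub} and
cannot be.

With more precise information on the moments, the subpolynomial factors
can be controlled too.

\begin{theo}
\label{t_const}
{~}
\begin{itemize}
\item[(i)] If $\E|X_t|^q\le Ct$ for some $q\geq1$ and all $t\geq1$, then
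$\kappa(L)=O(L^{2-q}\log^qL)$.
\item[(ii)] Let $0<H\le1$ and $p>1/H$. If $\E|X_t|\geq ct^H$ and
$\E|X_t|^p\le Ct^{pH}$ for all $t\geq1$, then
$\kappa(L)\asymp L^{2-1/H}$.
\end{itemize}
\end{theo}

\subsection{Optimality of the bounds}
\label{s_optimal}

Consider the strip $\R\times[0,1]$, and let $u\in(-1,1)$ be the horizontal
velocity of the particle. The cosine law is the uniform distribution
of~$u$. A \emph{reflection law} is a Markov kernel $P(u,du')$, possibly
deterministic, which preserves Lebesgue measure. It is \emph{reciprocal}
if $du\,P(u,du')$ is invariant under $(u,u')\mapsto(-u',-u)$; this is
invariance under time reversal.

\begin{theo}
\label{t_sharp}
Every pair $(\alpha,\beta)$ satisfying~\eqref{super} or~\eqref{sub} is
attained by the billiard in the strip with a reciprocal reflection law,
restricted to a symmetric invariant set of velocities of positive measure.
In these examples all the exponents are limits.
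\end{theo}

Both~\eqref{LW} and~\eqref{DKU} already fail for isotropic injection and a
classical type of wall, with a velocity-dependent accommodation
coefficient~\cite{Ep}. (Kinetic equations with a similar degeneracy are
studied in~\cite{BMP}.) Fix $m>3$. At each collision, let the reflection
be specular with probability $1-|u|^m$. Otherwise, draw a new horizontal
velocity with density $\frac{m+1}2|u'|^m$. This reflection law is
reciprocal.

\begin{prop}
\label{p_accom}
For this channel, $\alpha=2-3/m$ and $\beta=(m-3)/(m-1)$. Both
inequalities in~\eqref{super} are strict.
\end{prop}

For instance, $m=6$ gives $\beta=3/5$, whereas~\eqref{LW} predicts~$2/3$
and~\eqref{DKU} predicts~$1/2$.

By Theorem~\ref{t_const}~(i), a linear mean square displacement implies
$\kappa(L)=O(\log^2L)$. In the generality of Definition~\ref{d_channel}
this is the best possible, so normal diffusion alone does not imply
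Fourier's law.

\begin{prop}
\label{p_log}
There is a channel with $\E X_t^2\asymp t$ and
$\limsup_{L\to\infty}\kappa(L)/\log^2L>0$.
\end{prop}

\subsection{Polygonal channels}
\label{s_polygon}

Let~$Q$ be a connected domain in a strip $\R\times[0,w]$ or in a cylinder
$\R\times(\R/w\Z)$, invariant under the unit horizontal shift. We call~$Q$
a \emph{rational polygonal channel} if its boundary consists of finitely
many segments per period, and the linear parts of the reflections in these
segments generate a finite group~$\Gamma$. Reflections are specular. For a
direction~$\theta$, start the particle from a uniform point of one period,
with velocity uniform in the finite set~$\Gamma\theta$. This defines a
channel, and we mark the corresponding quantities with the
subscript~$\theta$.

\begin{theo}
\label{t_polygon}
Let~$Q$ be a rational polygonal channel. For almost every~$\theta$, the
diffusion rate
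\[
 \nu=\limsup_{t\to\infty}\frac{\log(1+|X_t|)}{\log t}
\]
is almost surely constant, $\gamma_\theta(q)=\nu q$ for all~$q$, and
\[
 \beta_\theta=2-\frac1\nu=2-\frac2{\alpha_\theta},
\]
where the value is $-\infty$ if $\nu=0$.
\end{theo}

The periodic wind-tree model is the billiard in the plane with identical
axis-parallel rectangles, with sides shorter than~$1$, centred at the
points of~$\Z^2$. Its quotient by vertical integer translations is a
rational polygonal channel, which describes the transport through a
vertical slab of width~$L$.

\begin{cor}
\label{c_windtree}
For every periodic wind-tree model and almost every~$\theta$,
\[
 \kappa_\theta(L)=L^{1/2+o(1)}\qquad\text{as }L\to\infty.
\]
For the isotropic gas, $\kappa(L)\geq L^{1/2-o(1)}$.
\end{cor}

\section{Some preliminary facts: estimates on the number of crossings}
\label{s_prelim}

Write $\osc_t=\max_{[0,t]}X-\min_{[0,t]}X$. We start with the lower bound.

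\begin{lmm}
\label{l_lower}
For all $t,L>0$,
\[
 \E(|X_t|-L)_+\le\E(\osc_t-L)_+\le2t\,G(L).
\]
\end{lmm}

\noindent\textit{Proof.}
If $\min_{[0,t]}X<y<\max_{[0,t]}X-L$, then $N_t(y,y+L)\geq1$ by
continuity. Integrate over~$y$ and use~\eqref{def_G}.
\qed

The upper bound says that a crossing forces an increment over some dyadic
time interval to exceed a threshold. We are free to choose the threshold
for each time scale.

\begin{lmm}
\label{l_upper}
Let $L\geq16$ and $n\geq1$, and let $L_0,\ldots,L_{n-1}\geq0$ satisfy
$\sum_{j<n}L_j\le L/16$. Then
\begin{equation}
\label{eq_upper}
 G(L)\le\sum_{j=0}^{n-1}\Phi(2^j,L_j)+\Phi(2^n,0).
\end{equation}
\end{lmm}

\noindent\textit{Proof.}
Put $L_n=0$, and let~$t$ be a multiple of~$2^n$. A \emph{grid crossing} is
a crossing, contained in $[0,t]$, of one of the intervals
$[kL/2,(k+1)L/2]$, $k\in\Z$. Let~$N^*$ be the number of grid crossings.
Their interiors are distinct connected components of the set
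$\{s:X_s\notin\frac L2\Z\}$, and so are disjoint. For
$y\in((k-1)L/2,kL/2]$, the interval $[y,y+L]$ contains $[kL/2,(k+1)L/2]$,
so that $N_t(y,y+L)\le N_t(kL/2,(k+1)L/2)$. Hence
\begin{equation}
\label{grid}
 \int_\R N_t(y,y+L)\,dy\le\frac L2N^*.
\end{equation}

Let~$\mathcal D$ be the family of intervals
$I=[i2^j,(i+1)2^j]\subset[0,t]$ with $i\in\Z$ and $0\le j\le n$. For
such~$I$ write $j(I)=j$, and let~$\Delta_I$ be the increment of~$X$
over~$I$. Given a grid crossing~$J$, let~$\mathcal D(J)$ consist of the
maximal elements of $\{I\in\mathcal D:I\subset J\}$. They have disjoint
interiors, and cover~$J$ except for at most two end pieces of total length
at most~$2$. For each $j<n$ at most two of them have length~$2^j$: if there
were three, the dyadic parent of the middle one would lie in~$J$.
Consequently,
\[
 \frac L2\le2+\sum_{I\in\mathcal D(J)}|\Delta_I|
 \le2+2\sum_{j<n}L_j+\sum_{I\in\mathcal D(J)}(|\Delta_I|-L_{j(I)})_+ .
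\]
Since $2+2\sum_{j<n}L_j\le L/4$, the last sum is at least~$L/4$. The
families~$\mathcal D(J)$ of different grid crossings are disjoint, and so
\[
 \frac L4N^*\le\sum_{I\in\mathcal D}(|\Delta_I|-L_{j(I)})_+ .
\]
There are $t2^{-j}$ intervals of length~$2^j$ in~$\mathcal D$. By
stationarity of the increments, the right-hand side has expectation
$t\sum_{j\le n}\Phi(2^j,L_j)$. Combining this with~\eqref{grid} and
letting $t\to\infty$ in~\eqref{def_G}, we obtain~\eqref{eq_upper}.
\qed

\section{On recurrence in rational polygonal channels}
\label{s_rec}

In this section we show that, in a typical direction, any displacement
achieved by some trajectory in time~$t$ is reproduced by almost every
trajectory within time~$t^{1+o(1)}$. Lower bounds for the lengths of
cylinders, as in~\eqref{cylinder} below, go back to
Boshernitzan~\cite{Bosh}; for their connection with return times, see
also~\cite{Kim}.

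The unfolding construction~\cite{MT} glues~$|\Gamma|$ copies of~$Q/\Z$
into a compact connected translation surface~$S$. The billiard with
velocities in~$\Gamma\theta$ becomes the straight-line flow on~$S$ in
direction~$\theta$, and~$\PP$ becomes the normalized area. The horizontal
coordinate in~$Q$ defines a $1$-Lipschitz map $S\to\R/\Z$, and~$X_t$ is
the increment of its continuous lift along the trajectory.

Fix a decomposition of~$S$ into flat triangles, with all conical points
among the vertices. A \emph{saddle connection} is a straight segment which
joins two vertices and has no vertex in its interior. We use three
classical facts.
\begin{itemize}
\item[(a)] There are at most~$Cr^2$ saddle connections of length at
most~$r$, see~\cite{Masur}. (Vertices which are regular points are dealt
with by passing to a finite cover branched over them.)
\item[(b)] If no saddle connection is parallel to~$\theta$, then every
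infinite half-trajectory in direction~$\pm\theta$ is dense in~$S$,
see~\cite{MT}.
\item[(c)] For an exchange of~$d$ intervals, the first return time to a
subinterval takes at most $d+2$ values outside a finite set,
see~\cite[Chapter~5]{CFS}.
\end{itemize}

Let~$v$ denote the vector of a saddle connection, and regard~$\theta$ as a
unit vector. The set of~$\theta$ with $|v\wedge\theta|<|v|^{-1-\eps}$ has
measure at most $C|v|^{-2-\eps}$, and by~(a) these bounds are summable. By
the Borel--Cantelli lemma, almost every~$\theta$ has the following
property: for each $\eps>0$ there is $c>0$ such that
\begin{equation}
\label{dioph}
 |v\wedge\theta|\geq c|v|^{-1-\eps}
 \qquad\text{for all saddle connections.}
\end{equation}
Fix such a direction. Let~$R(t)$ be the supremum of~$|X_s|$ over
$s\in[0,t]$ and over all starting points whose trajectory never meets a
vertex.

\begin{lmm}
\label{l_repeat}
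For every $\eps>0$ there is a constant~$C$ such that, almost surely,
\[
 \osc_{Ct^{1+\eps}}\geq R(t)-C\qquad\text{for all }t\geq1.
\]
\end{lmm}

\noindent\textit{Proof.}
Let~$\Sigma$ be the union of the open edges of the triangulation, with
length~$|\cdot|$ measured transversally to~$\theta$. The map~$T$ which
sends a point of~$\Sigma$ to the next point of~$\Sigma$ on its trajectory
is an interval exchange. A \emph{cylinder of order $n\geq1$} is a nonempty
set consisting of all $z\in\Sigma$ for which $z,Tz,\ldots,T^nz$ are
defined and lie on prescribed edges. It is an open interval.

Fix $\eta>0$ and a cylinder~$A$ of order~$n$. Develop in the plane the~$n$
triangles that its trajectories pass through. These trajectories sweep out
an open trapezoid of diameter at most~$Cn$ which contains no vertex. Each
of the two sides parallel to~$\theta$ contains a vertex, since
otherwise~$A$ could be extended. The segment between these two vertices is
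a saddle connection with $|v\wedge\theta|=|A|$. So, by~\eqref{dioph},
\begin{equation}
\label{cylinder}
 |A|\geq cn^{-1-\eta}.
\end{equation}

Let~$r$ be the first return time of~$T$ to~$A$. Let $r_1<\cdots<r_K$ be
the values that it takes on sets of positive measure, and put $r_0=0$.
By~(c), $K\le K_0$, where~$K_0$ depends only on the triangulation. For
$0\le i<K$, consider
\[
 A_i=\{z\in A:r(z)>r_i\}.
\]
This set has positive measure. Whether~$z$ belongs to it is determined by
the edges containing $z,\ldots,T^{n+r_i}z$, so up to a null set it is a
union of cylinders of order $n+r_i$. On the other hand, $r\geq r_{i+1}$
almost everywhere on~$A_i$, and $\int_Ar\le|\Sigma|$ by Kac's lemma. Thus,
by~\eqref{cylinder},
\[
 c(n+r_i)^{-1-\eta}\le|A_i|\le\frac{|\Sigma|}{r_{i+1}} .
\]
It follows that $n+r_{i+1}\le C(n+r_i)^{1+\eta}$. Choosing~$\eta$ so that
$(1+\eta)^{K_0}\le1+\eps$, we obtain
\[
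 n+r_K\le Cn^{1+\eps},
\]
with~$C$ independent of~$A$. By~(b), almost every trajectory has
visited~$A$ before time~$0$, and afterwards it returns to~$A$ at least once
in every~$r_K$ steps. Each step takes a bounded time. Since there are
countably many cylinders, almost every trajectory runs through the edge
sequence of \emph{every} cylinder of order~$n$ during the time interval
$[0,Cn^{1+\eps}]$, for every~$n$.

Now take a piece of trajectory of length at most~$t$ whose displacement
has absolute value at least $R(t)-1$, and extend it to the preceding and
the following edge. A straight segment of unit length crosses a bounded
number of edges, so the extended piece belongs to a cylinder of order
$n\le Ct$. Two pieces which follow the same edge sequence have
displacements that differ by at most twice the length of the longest edge.
This proves the lemma.
\qed

\section{Proofs of the results on conductivity}
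\label{s_proofs}

\subsection{Proof of Theorems~\ref{t_finite}, \ref{t_law}
and~\ref{t_const}}

\noindent\textit{Proof of Theorem~\ref{t_finite}.}
The lower bound is Lemma~\ref{l_lower}. For the upper bound, apply
Lemma~\ref{l_upper} with $L_j=L/(16n)$, and note that
$\Phi(2^n,0)\le\Phi(2^n,L/(16n))+2^{-n}L$.
\qed

\noindent\textit{Proof of Theorem~\ref{t_const}.}
For $q\geq1$ and $x,\ell>0$ we have $(x-\ell)_+\le x^q\ell^{1-q}$, so
\begin{equation}
\label{markov}
 \Phi(t,\ell)\le t^{-1}\ell^{1-q}\,\E|X_t|^q .
\end{equation}
The hypothesis of~(i) extends to $t\le1$, because $|X_t|\le t$. Hence
$\Psi(\ell)\le C\ell^{1-q}$, and~\eqref{eq_finite} with
$n=\lceil q\log_2L\rceil$ gives $G(L)\le CL^{1-q}\log^qL$.

In~(ii), choose~$t$ so that $ct^H=2L$. Then Lemma~\ref{l_lower} gives
$G(L)\geq L/(2t)$, which is of order $L^{1-1/H}$. For the upper bound,
take~$n$ with $2^n\le L^{1/H}<2^{n+1}$, and $\delta>0$ such that
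$\delta':=pH-1-\delta(p-1)>0$. Put $L_j=c_0L2^{-\delta(n-j)}$,
where $c_0=c_0(\delta)$ is small enough for Lemma~\ref{l_upper} to apply.
By~\eqref{markov},
\[
 \Phi(2^j,L_j)\le C2^{j(pH-1)}L_j^{1-p}\le CL^{1-1/H}\,2^{-\delta'(n-j)}.
\]
Also, $\Phi(2^n,0)\le C2^{n(H-1)}\le CL^{1-1/H}$ by Jensen's inequality.
It remains to sum these bounds in~\eqref{eq_upper}.
\qed

\noindent\textit{Proof of Theorem~\ref{t_law}.}
The hypothesis of Theorem~\ref{t_const}~(i) holds for $q=1$, and also for
$1<q<q_*$, since then $\gamma(q)<1$. Hence $\beta\le2-q_*$.

Conversely, suppose that $1<q<2-\beta$. Then, for some $\eps>0$, we have
$G(L)\le CL^{1-q-\eps}$ for all $L\geq1$. Using Lemma~\ref{l_lower} for
$L\geq1$ and $|X_t|\le t$ for $L<1$, we obtain
\begin{align*}
 \E|X_t|^q&=q(q-1)\int_0^\infty L^{q-2}\,\E(|X_t|-L)_+\,dL\\
 &\le qt+2q(q-1)t\int_1^\infty L^{q-2}G(L)\,dL\le Ct .
\end{align*}
So $q\le q_*$. Together with $q_*\geq1$, this shows that $2-\beta\le q_*$.

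For the second statement we need a lower bound valid for all large~$L$. We
use the tilting argument familiar from large deviations. Let~$\lambda$ be
the right derivative of~$\gamma$ at~$q_*$; by convexity,
$\lambda\geq1/q_*>0$. Fix $\eps\in(0,\lambda)$. Choose $\delta\in(0,1)$
such that $q:=q_*+\delta<q'$ and
$\gamma(q_*+2\delta)\le1+2\delta(\lambda+\eps/3)$. By the hypothesis and
convexity, $\E|X_t|^q\geq t^{1+\delta\lambda+o(1)}$. On the other hand,
\begin{align*}
 \E\big[|X_t|^q;\,|X_t|\le t^{\lambda-\eps}\big]
 &\le t^{\delta(\lambda-\eps)}\E|X_t|^{q_*}
 \le t^{1+\delta\lambda-\delta\eps+o(1)},\\
 \E\big[|X_t|^q;\,|X_t|\geq t^{\lambda+\eps}\big]
 &\le t^{-\delta(\lambda+\eps)}\E|X_t|^{q_*+2\delta}
 \le t^{1+\delta\lambda-\delta\eps/3+o(1)} .
\end{align*}
Thus the main contribution to $\E|X_t|^q$ comes from the remaining range,
and
\[
 \PP[|X_t|>t^{\lambda-\eps}]
 \geq t^{1+\delta\lambda-q(\lambda+\eps)+o(1)}
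 \geq t^{1-q_*\lambda-(q_*+1)\eps+o(1)}.
\]
Given~$L$, define~$t$ by $t^{\lambda-\eps}=2L$. Lemma~\ref{l_lower} gives
$\kappa(L)\geq\frac{L^2}{2t}\PP[|X_t|>2L]$, and so
\[
 \liminf_{L\to\infty}\frac{\log\kappa(L)}{\log L}
 \geq2-\frac{q_*\lambda+(q_*+1)\eps}{\lambda-\eps}.
\]
Letting $\eps\to0$ completes the proof.
\qed

\noindent\textit{Proof of Corollary~\ref{c_bounds}.}
Each of the conditions $\beta=0$ and $\alpha=1$ is equivalent to $q_*=2$.
Suppose that $\alpha\notin\{0,1\}$. Then~$q_*$ is finite and different
from~$2$, and
\[
 \beta=\frac{\alpha-1}{h},\qquad\text{where}\quad
 h=\frac{\gamma(2)-\gamma(q_*)}{2-q_*}.
\]
Since~$\gamma$ is $1$-Lipschitz, $h\le1$, with equality exactly
when~$\gamma$ has slope one between~$q_*$ and~$2$. By convexity,
$h\geq(\gamma(2)-\gamma(0))/2=\alpha/2$. Here equality means that the
points of the graph above $0$, $q_*$ and~$2$ are collinear, that is,
that~$\gamma$ is linear on $[0,\max(2,q_*)]$. The values $h=\alpha/2$ and
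$h=1$ give~\eqref{LW} and~\eqref{DKU}, respectively.
\qed

\subsection{Proof of Theorem~\ref{t_sharp} and
Propositions~\ref{p_accom} and~\ref{p_log}}

In the strip, a flight with horizontal velocity~$u$ takes time
$(1-u^2)^{-1/2}$ and has horizontal displacement $g(u)=u(1-u^2)^{-1/2}$.
In equilibrium, the horizontal velocity at a fixed time has density
proportional to $(1-u^2)^{-1/2}$.

\medskip
\noindent\textit{Proof of Theorem~\ref{t_sharp}.}
Write $\beta=(\alpha-1)/h$ with $h\in[\alpha/2,1]$, and put
$b=2h-\alpha\geq0$. Choose disjoint intervals $J_k\subset[1/4,1/2]$,
$k\geq1$, of lengths $|J_k|=ck^{-2}2^{-bk}$. The invariant set is the
union of the sets $J_k\cup(-J_k)$, and outside it the reflection is
specular.

Fix~$k$, and put $n=2^k$ and $v=2^{(h-1)k}\in(0,1]$. Choose signs
$e_1,\ldots,e_n$ successively, taking $e_{i+1}=1$ if
$e_1+\cdots+e_i\le iv$ and $e_{i+1}=-1$ otherwise. Then
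$|e_1+\cdots+e_i-iv|\le2$ for all~$i$. Divide~$J_k$ into~$n$ equal parts.
For~$u$ in the first part, put $u_i=e_i(u+(i-1)|J_k|/n)$, and let the wall
act by
\[
 u_1\mapsto u_2\mapsto\cdots\mapsto u_n\mapsto-u_n\mapsto\cdots
 \mapsto-u_1\mapsto u_1 .
\]
This is a piecewise isometric bijection of $J_k\cup(-J_k)$, so it
preserves Lebesgue measure. It is reciprocal, because $u\mapsto u'$
implies $-u'\mapsto-u$.

The horizontal motion of such a particle, which we call of type~$k$, is
periodic. It consists of an outward leg of~$n$ flights and a return leg
which retraces it, and each flight takes a time between~$1$ and~$2$. The
sequence $g(|u_i|)$ is increasing and lies in $[g(1/4),g(1/2)]$. So,
summation by parts gives
\begin{equation}
\label{abel}
 \Big|\sum_{i=r}^sg(u_i)-v\sum_{i=r}^sg(|u_i|)\Big|\le C
 \qquad(1\le r\le s\le n),
\end{equation}
with an absolute constant~$C$. Hence, for type~$k$, we have
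$|X_t|\le C(1+vt)\le Ct^h$ when $1\le t\le2^k$, and $|X_t|\le C2^{hk}$ for
all~$t$. The probability of type~$k$ is of order~$|J_k|$. Therefore, for
$t\geq1$,
\[
 \E|X_t|^q\le C\sum_kk^{-2}2^{-bk}\min(t,2^k)^{hq}\le Ct^{(hq-b)_+}.
\]
For the lower bound, take~$k$ with $2t\le2^k<4t$. Given type~$k$, the whole
interval $[0,t]$ lies in an outward leg with probability at least~$1/4$.
In that case~\eqref{abel} gives $X_t\geq ct^h$ for large~$t$. So,
$\E|X_t|^q\geq ct^{hq-b}/\log^2t$.

Thus $\gamma(q)=(hq-b)_+$, and it is a limit. This gives
$\gamma(2)=\alpha$ and $q_*=(1+b)/h$, so that $2-q_*=(\alpha-1)/h$. We
conclude by Theorem~\ref{t_law}.
\qed

\noindent\textit{Proof of Proposition~\ref{p_accom}.}
Call a \emph{run} the time interval between two successive non-specular
reflections. Let~$I_s$ be the run containing~$s$, and~$V_s$ the horizontal
velocity at time~$s$. Given the runs and the absolute values of their
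velocities, the signs are independent and symmetric. For $1\le q\le2$ and
such signs~$e_i$, one has
$\E|\sum e_ix_i|^q\le(\sum x_i^2)^{q/2}\le\sum|x_i|^q$. Therefore
\[
 \E|X_t|^q\le\E\int_0^t|V_s|^q\,\big|I_s\cap[0,t]\big|^{q-1}ds
 \le t\,\E\big[|V_0|^q\min(|I_0|,t)^{q-1}\big].
\]
Given $V_0=u$, the mean number of flights in~$I_0$ is $2|u|^{-m}-1$. By
Jensen's inequality,
\[
 \E|X_t|^q\le Ct\int_0^1u^q
 \min\Big(\frac{u^{-m}}{\sqrt{1-u^2}},\,t\Big)^{q-1}
 \frac{du}{\sqrt{1-u^2}} .
\]
Put $q_0=(m+1)/(m-1)\in(1,2)$. The integral is bounded in~$t$ for $q<q_0$,
and is $O(t^{1-3/m})$ for $q=2$. So $q_*\geq q_0$ and $\alpha\le2-3/m$.

Next, consider the event that $\frac12t^{-1/m}\le|V_0|\le t^{-1/m}$ and
that all reflections during $[0,t]$ are specular. There are at most $t+1$
of them, so for large~$t$ this event has probability at least~$ct^{-1/m}$.
Hence $\gamma(q)\geq q(1-1/m)-1/m$. The right-hand side equals~$1$ at
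$q=q_0$ and $2-3/m$ at $q=2$. Thus $q_*=q_0$ and $\alpha=2-3/m$, and
Theorem~\ref{t_law} gives $\beta=(m-3)/(m-1)$. Finally,
$(\alpha-1)/\beta=1-1/m$ lies strictly between~$\alpha/2$ and~$1$.
\qed

\noindent\textit{Proof of Proposition~\ref{p_log}.}
For $a\geq4$ put $\tau=a^{3/2}$, let~$d(s)$ be the distance from~$s$
to~$2\tau\Z$, and define
\[
 f_a(s)=a\log\frac{\tau}{\max(d(s),a)} .
\]
This function is $2\tau$-periodic and $1$-Lipschitz, with range
$[0,\frac a2\log a]$. Over one period, $\int(f_a')^2\le2a$ and
$\int f_a^2\le Ca^2\tau$. Also,
\[
 |f_a(s+t)-f_a(s)|\le a\log\Big(1+\frac t{d(s)}\Big)
 +a\log\Big(1+\frac t{d(s+t)}\Big),
\]
and $\int_0^\infty\log^2(1+t/s)\,ds=Ct$. These three estimates give
\begin{equation}
\label{spike}
 \frac1{2\tau}\int_0^{2\tau}(f_a(s+t)-f_a(s))^2ds
 \le Ca^{1/2}\,t\,\min\Big(\frac ta,\,1,\,\frac\tau t\Big).
\end{equation}

Let $a_k=2^{2^k}$ and $\tau_k=a_k^{3/2}$ for $k\geq1$; note that
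$\sum_ka_k^{-1/2}<1$. With probability~$a_k^{-1/2}$, take
$X_t=f_{a_k}(U+t)-f_{a_k}(U)$, where~$U$ is uniform in $[0,2\tau_k]$. With
the remaining probability, let~$X$ move with a stationary velocity~$\pm1$
which changes sign at rate one. This last component contributes a term of
order~$t$ to~$\E X_t^2$. By~\eqref{spike}, the others contribute at most
$Ct\sum_k\min(t/a_k,1,\tau_k/t)$. The sum is bounded, since the intervals
$[a_k,\tau_k]$ are disjoint and their endpoints grow at least
geometrically. So $\E X_t^2\asymp t$.

Now take $L=\frac14a_k\log a_k$. For every $y\in(0,L)$, the
function~$f_{a_k}$ crosses $[y,y+L]$ twice per period. By~\eqref{def_G},
\[
 \kappa(L)\geq a_k^{-1/2}\frac{L^2}{2\tau_k}=\frac{\log^2a_k}{32}
 \geq c\log^2L ,
\]
as required.
\qed

\subsection{Proof of Theorem~\ref{t_polygon} and
Corollary~\ref{c_windtree}}

\noindent\textit{Proof of Theorem~\ref{t_polygon}.}
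Fix~$\theta$ satisfying~\eqref{dioph}, and let
\[
 \bar\nu=\limsup_{t\to\infty}\frac{\log(1+R(t))}{\log t}\in[0,1].
\]
Almost surely $|X_t|\le R(t)$. By Lemma~\ref{l_repeat}, for every $t\geq1$
there is $s\le Ct^{1+\eps}$ with $2|X_s|\geq R(t)-C$. Since~$\eps$ is
arbitrary, $\nu=\bar\nu$ almost surely.

The bound $|X_t|\le R(t)$ also gives $\gamma_\theta(q)\le\nu q$. If
$\nu=0$, then $q_*=\infty$, and we are done by Theorem~\ref{t_law}. Suppose
that $\nu>0$, so that $q_*\geq1/\nu$. Fix $\eps\in(0,\nu)$, take a
large~$t$ with $R(t)\geq t^{\nu-\eps}$, and put $L=t^{\nu-\eps}/3$. By
Lemma~\ref{l_repeat}, $\osc_{Ct^{1+\eps}}\geq2L$ almost surely. Then
Lemma~\ref{l_lower} implies that
\begin{equation}
\label{polygon_lower}
 \kappa_\theta(L)\geq\frac{L^2}{2Ct^{1+\eps}}
 \geq cL^{2-(1+\eps)/(\nu-\eps)} .
\end{equation}
There are arbitrarily large such~$t$, so $\beta_\theta\geq2-1/\nu$. By
Theorem~\ref{t_law}, we conclude that $q_*=1/\nu$ and
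$\beta_\theta=2-1/\nu$. Finally, the convex function
$\gamma_\theta(q)-\nu q$ is nonpositive on $(0,\infty)$ and vanishes
at~$q_*$, so it vanishes identically.
\qed

\noindent\textit{Proof of Corollary~\ref{c_windtree}.}
We use the following known results. For every wind-tree model, almost
every~$\theta$ and almost every starting point,
\begin{equation}
\label{known}
 \limsup_{t\to\infty}\frac{\log(1+|X_t|)}{\log t}\le\frac23,\qquad
 \lim_{t\to\infty}\frac1{\log t}\log\Big(\frac1t\int_0^t|X_s|\,ds\Big)
 =\frac23 .
\end{equation}
The first is contained in \cite[Theorem~1]{DHL}. The second is
\cite[Theorem~2]{Bar}, which identifies this limit, for a lattice cover of
a translation surface, with the Lyapunov exponent of the class defining the
cover. We apply it to the horizontal component of the wind-tree class,
whose exponent is~$2/3$ by~\cite{DHL}.

By~\eqref{known}, $\nu=2/3$, and $R(t)\geq t^{2/3-\eps}$ for \emph{all}
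large~$t$. So~\eqref{polygon_lower} holds for all large~$L$. Together with
$\beta_\theta=1/2$, this gives $\kappa_\theta(L)=L^{1/2+o(1)}$.

The isotropic channel is the mixture of the directional ones over a
uniform~$\theta$. By~\eqref{def_G} and monotone convergence, $\kappa(L)$ is
the average of~$\kappa_\theta(L)$. For each $\eps>0$ we have
$L^{-1/2+\eps}\kappa_\theta(L)\to\infty$ for almost every~$\theta$, and
Fatou's lemma gives $L^{-1/2+\eps}\kappa(L)\to\infty$.
\qed

\end{document}
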